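\documentclass{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Constrained Gaussian approach to characteristic polynomials at finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generating functional of $\log Z$, where $Z$ is the characteristic
polynomial of the circular $\beta$-ensemble, is studied at finite size $N$.
For every $N$, every $\beta>0$ and every source measure with non-negative real
part, its logarithm is given by the Gaussian variational formula restricted to
non-negative densities. The error is at most an absolute constant times
$1+\beta$ times the mass of the source, and this linear order is optimal for
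every $\beta$. The estimate covers $n$-point functions of $|Z|$ with any number
of points, any positions and any non-negative exponents. The Gaussian formula
with an ultraviolet cut-off of order $N$ is justified for up to $N/2$ points,
and the probability that all eigenvalues lie in a given closed set is estimated.
\end{abstract}

\noindent
Keating and Snaith \cite{ks} proposed to model the values of the Riemann zeta
function on the critical line by the characteristic polynomial
\begin{equation}
Z(\theta)=\prod_{j=1}^N\bigl(1-e^{i(\theta-\theta_j)}\bigr)
\label{z}
\end{equation}
of a matrix from the circular unitary ensemble (CUE). As $N\to\infty$, the field
$\log Z$ becomes Gaussian \cite{hko}. Gangardt \cite{g} obtained its generating
functional at $N=\infty$ by bosonization. The result is a form of the strong
Szeg\H{o} theorem, which for smooth sources holds in all circular ensembles
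\cite{joh}. He matched the ultraviolet cut-off of the bosonic theory with $N$ in
the second moment, and left two questions open: whether this theory gives the
other correlation functions at finite $N$, and how to treat the other ensembles.

Much is now known when the number of points is fixed and the exponents are
bounded. For the CUE the joint moments of $Z$ at distinct points follow the
Fisher--Hartwig formula \cite{widom,dik}. Fahs \cite{fahs} determined them up to
a bounded factor when the points merge, and Bradinoff and Duits \cite{bd} bounded
the higher cumulants for a wider class of sources. For general $\beta$, Assiotis
and Najnudel \cite{an} proved an upper bound that is uniform in the positions.
Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{cmnn} recently proved the
Fisher--Hartwig formula, with its constant, for points many mean spacings apart.
At the other extreme, regular sources of mass of order $N$ are described by the
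large deviation principle at speed $N^2$ \cite{hp}.

In this paper I prove a single estimate that holds in both of these regimes and
in the whole range between them. It does not give the Fisher--Hartwig constants.
Instead it is free of any restriction on the number, the positions or the size
of the charges, and its error has the best possible order.

Let me fix the notation and state the result. The angles
$\theta_1,\ldots,\theta_N$ have joint density proportional to
$\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta$, and $\la\ldots\ra$ is the
corresponding average. The CUE is the case $\beta=2$. The letter $C$ and the
symbol $O(\cdot)$ refer to absolute constants. I write $\oint$ for the mean
$(2\pi)^{-1}\int_0^{2\pi}$, and densities are taken with respect to
$d\theta/2\pi$. The Fourier coefficients of a measure and of a function are
$\sigma_k=\int e^{-ik\theta}d\sigma$ and $h_k=\oint e^{-ik\theta}h$. For $r<1$
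the Poisson smoothings $\sigma^r$ and $h^r$ are obtained by multiplying these
coefficients by $r^{|k|}$. The potential and the energy of a positive measure on
the circle are
\begin{equation}
U^\mu(z)=\int\log|z-e^{i\varphi}|\,d\mu(\varphi),\qquad
E(\mu)=-\int U^\mu d\mu=\sum_{k\ge1}\frac{|\mu_k|^2}{k},
\label{energy}
\end{equation}
and $U^\mu(\theta)$ stands for the value at $z=e^{i\theta}$. Finally, $\log Z$
is the boundary value of
\begin{equation}
L(z)=\sum_{j=1}^N\log(1-ze^{-i\theta_j})=-\sum_{k\ge1}\frac{\rho_kz^k}{k},
\qquad \rho_k=\sum_{j=1}^Ne^{-ik\theta_j}.
\end{equation}

A source is a complex measure $s=a+ib$ with $a,b$ real. Its mass is
$\|s\|=\|a\|+\|b\|$, the sum of the total variations. The generating functional
is
\begin{equation}
\Xi_N[s]=\Bigl\la\exp\beta\int\bigl(\re\log Z\,da+\im\log Z\,db\bigr)\Bigr\ra
=\Bigl\la\exp\beta\sum_jf(\theta_j)\Bigr\ra ,
\label{Xi}
\end{equation}
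where
\begin{equation}
f=U^a+g,\qquad g(\varphi)=\int\arg\bigl(1-e^{i(\theta-\varphi)}\bigr)db(\theta),
\qquad f_0=0,\qquad f_k=-\frac{s_k}{2k}\quad(k\ge1).
\label{f}
\end{equation}
Here $|\arg|<\pi/2$ and $\arg0=0$. For $s=\sum_ja_j\delta_{\vartheta_j}$ with
real $a_j$, (\ref{Xi}) is the $n$-point function
$\la\prod_j|Z(\vartheta_j)|^{\beta a_j}\ra$. The total variation of $g$ satisfies
$\TV(g)\le2\pi\|b\|$. Conversely, every function $g$ of bounded variation and
zero mean arises in this way, away from its jumps, with $b=dg/\pi$.

For smooth $s$ the Gaussian formula reads
\begin{equation}
\log\Xi_\infty[s]=\frac\beta2\sum_{k\ge1}\frac{|s_k|^2}{k}.
\label{gauss}
\end{equation}
Since $\int f\,d\mu=-\re\sum_k\bar s_k\mu_k/k$, this is $\beta$ times the maximum
of $\int f\,d\mu-\frac12E(\mu)$ over \emph{signed} measures of total mass $N$.
The maximum is attained at $\mu_k=-s_k$. An eigenvalue density cannot be
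negative, so I define
\begin{equation}
W_N[s]=\sup\Bigl\{\int f\,d\mu-\frac12E(\mu):\ \mu\ge0,\ \|\mu\|=N,\
E(\mu)<\infty\Bigr\}.
\label{W}
\end{equation}
This is the electrostatic energy of Dyson's continuum approximation
\cite{dyson}. The main result is the following.

\medskip\noindent\textbf{Theorem.}
\emph{There is an absolute constant $C$ such that, for every $N\ge1$, every
$\beta>0$ and every source $s=a+ib$ with $a\ge0$,}
\begin{equation}
-C(1+\beta)\|s\|\ \le\ \log\Xi_N[s]-\beta W_N[s]\ \le\ \pi\beta\|s\| .
\label{main}
\end{equation}
\emph{For no fixed $\beta$ can the error be replaced by $o(\|s\|)$ as
$\|s\|\to\infty$, uniformly in $N$ and $s$.}
\medskip

Some condition on $a$ is needed, because a negative atom makes $W_N$ infinite. A
bounded negative density is harmless, since adding a multiple of $d\theta$ to $a$
does not change $f$. The proof has four steps. I split $L$ into a part dominated
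by the Gaussian field and a bounded part, deduce a bound on the number variance,
use it to estimate the cost of deforming the density, and finally control the
maximizer in (\ref{W}) by the mass of the source.

I begin with the splitting. Let $\alpha_0,\alpha_1,\ldots$ be independent and
rotation invariant in the unit disc, with
$\mathrm{Prob}(|\alpha_j|^2>x)=(1-x)^{\beta(j+1)/2}$. Let $\zeta$ be independent
of them and uniform on the unit circle. The Szeg\H{o} recursion can be written as
\begin{equation}
\Phi_0^*=1,\quad B_0=z,\qquad
\Phi^*_{j+1}=\Phi^*_j\,(1-\alpha_jB_j),\qquad
B_{j+1}=z\,\frac{B_j-\bar\alpha_j}{1-\alpha_jB_j},
\label{szego}
\end{equation}
and $|B_j(z)|\le|z|$ in the disc. By the theorem of Killip and Nenciu \cite{kn},
in the form recalled in \cite[Section 1.2]{cn}, the polynomial
$\Phi^*_{N-1}(1-\zeta B_{N-1})$ has the law of $e^L$. We may therefore write
$L=L_0+R$, with $L_0=\log\Phi^*_{N-1}$ and $R=\log(1-\zeta B_{N-1})$. In the open
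disc
\begin{equation}
R(0)=0,\qquad \re R\le\log2,\qquad|\im R|\le\pi/2 .
\label{R}
\end{equation}

By rotation invariance $\log\Phi_j^*(z)$ is a martingale. From (\ref{szego}),
$|B_{j+1}|\le|z|(|B_j|+|\alpha_j|)$. For fixed $\beta$ and $|z|\le r<1$ it
follows that $\la|B_j|^2\ra$ is at most of order $1/j$. The increments of the
martingale then have mean square at most of order $1/j^2$, so it converges in
$L^2$. As found by Chhaibi and Najnudel \cite[Proposition 3.1]{cn}, the limit is
$-\sum_k\gamma_kz^k/k$, where the $\gamma_k$ are independent centred circular
complex Gaussians with $\la|\gamma_k|^2\ra=2k/\beta$. Indeed $B_j\to0$, so the
limit has the same law as the limit of $L$, which is given by the central limit
theorem for the $\rho_k$ \cite{joh,jm}.

Thus $L_0$ is a conditional expectation of the Gaussian field. Jensen's
inequality gives, for any complex measure $\sigma$, any $r<1$ and
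$Y=\re\int L_0(re^{i\theta})\,d\bar\sigma(\theta)$,
\begin{equation}
\log\la e^{\beta Y}\ra\le\frac\beta2\sum_{k\ge1}\frac{|\sigma_k|^2}{k},\qquad
\la Y^2\ra\le\frac1\beta\sum_{k\ge1}\frac{|\sigma_k|^2}{k}.
\label{dom}
\end{equation}
Conditional Jensen inequalities, together with the bound on $\re R$, are also
used in \cite{cmnn} for moments of the multiplicative chaos. I shall need the
bound on $\im R$ as well. If $\nu\ge0$ and $U^\nu$ has bounded variation on the
circle, then
\begin{equation}
\Bigl|\int\re R(re^{i\theta})\,d\nu\Bigr|
=\frac1\pi\Bigl|\int\im R(re^{i\theta})\,dU^\nu\Bigr|\le\frac12\TV(U^\nu).
\label{conj}
\end{equation}
The equality is checked on each power $z^k$, $k\ge1$, using
$dU^\nu/d\theta=\im\sum_{k\ge1}\nu_ke^{ik\theta}$.

I turn to the second moments. Let $V(t)$ be the variance of the number of
eigenvalues in an arc of length $t$. Then
\begin{equation}
V(t)\le C(1+\beta^{-1})\log(2+Nt),\qquad 0<t\le4 .
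\label{V}
\end{equation}
With a constant depending on $\beta$ this is due to Najnudel and Vir\'ag
\cite{nv}. To get the stated form, note that for Lipschitz $h$
\[
\sum_jh(\theta_j)-Nh_0=\lim_{r\to1}\frac1\pi\int_0^{2\pi}\im L(re^{i\theta})\,
h'(\theta)\,d\theta .
\]
By (\ref{R}), (\ref{dom}) and Fatou's lemma, the $L^2$ norm of this variable is
at most $(4\beta^{-1}\sum_{k\ge1}k|h_k|^2)^{1/2}+\frac12\TV(h)$. Take the
concentric arcs of lengths $(t\pm1/N)_+$ and average their indicators over a
window of length $1/N$. The indicator of the original arc lies between the two
resulting functions. Each of them has $\TV(h)\le2$, $|Nh_0-Nt/2\pi|\le1$ and
$|h_k|\le C\min(t+1/N,\,1/k,\,N/k^2)$. Hence
$\sum_kk|h_k|^2\le C\log(2+Nt)$, and (\ref{V}) follows.

The third step is a lower bound valid for any trial density. For a measure $\mu$
with density $p$ define the entropy $S(\mu)=\oint p\log(p/\|\mu\|)\ge0$. I claim
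that, for every continuous function $f$ and every $\mu$ of mass $N$ with a smooth
positive density,
\begin{equation}
\log\Bigl\la\exp\beta\sum_jf(\theta_j)\Bigr\ra\ \ge\
\beta\int f\,d\mu-\frac\beta2E(\mu)-C(1+\beta)S(\mu).
\label{lower}
\end{equation}
The proof starts from a change of variables, a device introduced in this context
by Johansson \cite{joh}. The point here is that the deformation need not be small
and that the error involves none of its derivatives beyond the entropy.

Let $T$ be a smooth increasing map with $T(x+2\pi)=T(x)+2\pi$ that carries
$N\,dx/2\pi$ to $\mu$. Put
\[
\kappa=-\oint\log T'=\frac{S(\mu)}N,\qquad
\psi(t)=-\oint\log\left|\frac{e^{iT(x+t)}-e^{iT(x)}}{e^{it}-1}\right| ,
\]
where the means are over $x$. The function $\psi$ is smooth, even and periodic,
with $\psi(0)=\kappa$ and $N^2\oint\psi=E(\mu)$. Substitute $\theta_j=T(x_j)$ in
the average, and use Jensen's inequality and rotation invariance. This gives
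\begin{equation}
\log\Bigl\la\exp\beta\sum_jf(\theta_j)\Bigr\ra\ge\beta\int f\,d\mu-S(\mu)
-\frac\beta2\Bigl\la\sum_{j\ne l}\psi(\theta_j-\theta_l)\Bigr\ra .
\label{jensen}
\end{equation}

For $0<t<2\pi$ let $\Delta=T(x+t)-T(x)$. It lies in $(0,2\pi)$ and has mean $t$,
so the concavity of $\log\sin$ shows that $\psi\ge0$. For a function of the pair
$(x,y)=(x,x+t)$, the mean of $\partial_y^2$ equals the mean of
$-\partial_x\partial_y$. Using this and Jensen's inequality once more,
\begin{equation}
\psi''(t)=\oint\frac{T'(x)T'(x+t)}{4\sin^2(\Delta/2)}-\frac1{4\sin^2(t/2)}
\ \ge\ \frac{e^{2\psi(t)-2\kappa}-1}{4\sin^2(t/2)} .
\label{ode}
\end{equation}
If the maximum of $\psi$ exceeded $\kappa$, it would be attained inside
$(0,2\pi)$, and (\ref{ode}) would give $\psi''>0$ there. Hence
\begin{equation}
0\le\psi\le\kappa,\qquad\psi''(t)\ge-\frac{\kappa}{2\sin^2(t/2)},\qquad
|\psi'(t)|\le\frac{C\kappa}t\quad(0<t\le\pi).
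\label{psi}
\end{equation}
The last bound follows from the first two by Taylor's formula at $t\pm t/2$.

Fix a smooth even function $\chi$ with values in $[0,1]$, equal to $1$ on
$[-1,1]$ and to $0$ outside $[-2,2]$. On $[-\pi,\pi]$ write
$\psi=\psi_1+\psi_2$ with $\psi_1(t)=\chi(Nt)\psi(t)$. Let $n(x)$ count the
eigenvalues in the arc $[x,x+4/N]$. The number of ordered pairs $(j,l)$ at
distance at most $2/N$ is at most $\frac N2\int_0^{2\pi}n(x)^2dx$. Therefore
\begin{equation}
\Bigl\la\sum_{j,l}\psi_1(\theta_j-\theta_l)\Bigr\ra
\le\pi N\kappa\Bigl(\frac4{\pi^2}+V(4/N)\Bigr)\le C(1+\beta^{-1})N\kappa .
\label{near}
\end{equation}
For the remaining part, the expansion
$V(t)=\sum_{k\ne0}\la|\rho_k|^2\ra(1-\cos kt)/2\pi^2k^2$ gives the identity
\begin{equation}
\Bigl\la\sum_{j,l}\psi_2(\theta_j-\theta_l)\Bigr\ra
=N^2\oint\psi_2+2\pi\int_0^\pi V(t)\,\psi_2''(t)\,dt .
\label{far}
\end{equation}
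The first term is at most $E(\mu)$. The function $\psi_2$ vanishes on $[0,1/N]$,
and by (\ref{psi}) it satisfies $|\psi_2'|\le C\kappa/t$ and
$\psi_2''\ge-C\kappa/t^2$. Since $|\psi_2''|=\psi_2''+2(\psi_2'')_-$, the
integral of $|\psi_2''|$ over $[t,2t]\cap[0,\pi]$ is at most $C\kappa/t$. Summing
over $t=2^m/N$ and using (\ref{V}), the second term in (\ref{far}) is at most
\[
C(1+\beta^{-1})N\kappa\sum_{m\ge0}2^{-m}\log(2+2^{m+1}).
\]
The diagonal terms $j=l$ are non-negative. So the pair sum in (\ref{jensen}) has
average at most $E(\mu)+C(1+\beta^{-1})S(\mu)$, which proves (\ref{lower}).

The fourth step concerns the maximizer in (\ref{W}). Assume for now that $s$ has
a smooth density. I use two classical facts of potential theory.
\begin{itemize}
\item[(i)] For smooth $h$ and $M>0$, the functional
$\int h\,d\mu-\frac12E(\mu)$ has a unique maximizer among positive measures of
mass $M$ on the circle. Its potential is continuous in the plane, and there is a
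constant $c$ such that $h+U^\mu\le c$ on the circle, with equality on $\supp\mu$
\cite[Chapter I]{st}.
\item[(ii)] If two positive compactly supported measures have finite potentials
with $U^{\sigma_1}\le U^{\sigma_2}+\mathrm{const}$ in the plane, then
$\sigma_1\le\sigma_2$ on the set where equality holds. This is the theorem of de
la Vall\'ee Poussin \cite[Theorem IV.4.5]{st}.
\end{itemize}
Let $\mu$ be the maximizer for $f=U^a+g$ with mass $N$, and let $c$ be its
constant. Let $\nu$ be the maximizer for $g$ alone with mass $M=N+\|a\|$, and let
$c'$ be its constant. I claim that
\begin{equation}
\mu\le\nu,\qquad\TV(U^\nu)\le\TV(g).
\label{struct}
\end{equation}

To prove the first inequality, put $w=(U^\mu+U^a-c)-(U^\nu-c')$. On the circle
both brackets are at most $-g$. The first equals $-g$ on $\supp\mu$ and the
second equals $-g$ on $\supp\nu$. So $w\ge0$ on $\supp\mu$ and $w\le0$ on
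$\supp\nu$. The function $w$ is continuous, subharmonic off $\supp\nu$, and
harmonic at infinity because the masses balance. By the maximum principle $w\le0$
everywhere, and hence $w=0$ on $\supp\mu$. Now (ii) gives $\mu+a\le\nu$ on
$\supp\mu$, and so $\mu\le\nu$.

For the second inequality put $h=c'-U^\nu$, so that $h\ge g$ with equality on
$\supp\nu$. On a gap $(x,y)$ of the support, $h$ is convex, because
$-\log|2\sin(t/2)|$ is convex between its poles. If $h$ is least on $[x,y]$ at
the point $\xi$, its variation over the gap is
\[
h(x)+h(y)-2h(\xi)\le g(x)+g(y)-2g(\xi),
\]
which is at most the variation of $g$ over the gap. Given any partition of the
circle, add to it the endpoints of the gaps that it meets. Two consecutive points
then either lie in the closure of one of these gaps or both lie in $\supp\nu$.
This gives $\TV(h)\le\TV(g)$.

Next I convert (\ref{struct}) into a bound on the entropy. For any positive
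measure $\nu$ of mass $M$,
\begin{equation}
S(\nu^r)\le\tfrac12\TV(U^\nu).
\label{riesz}
\end{equation}
This is the argument behind the $L\log L$ theorem of M.~Riesz
\cite[Chapter VII]{zyg}. On $|z|=r$ the function
$F(z)=M+2\sum_{k\ge1}\nu_kz^k$ has as real part the density $q$ of $\nu^r$, and as
imaginary part twice the derivative of $(U^\nu)^r$. Since $\re F>0$ in the disc,
the mean value property gives
\[
M\log M=\oint\re(F\log F)=\oint\bigl(q\log|F|-\im F\,\arg F\bigr)
\ge\oint q\log q-\frac\pi2\oint|\im F| .
\]
Smoothing does not increase the variation, so $\oint|\im F|\le\TV(U^\nu)/\pi$,
and (\ref{riesz}) follows.

Return to the two maximizers, and let $p\le q$ be the densities of $\mu^r$ and
$\nu^r$. Then
\[
S(\mu^r)\le\oint p\log\frac qN
=N\log\frac MN+S(\nu^r)+\oint(q-p)\log\frac Mq .
\]
For $x>0$ one has $x(\log(1/x)-1)_+\le x\log x-x+1$, because $2x\log x\ge-1$.
With $x=q/M$ and $0\le q-p\le q$ this gives
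\[
(q-p)\log\frac Mq\le(q-p)+M(x\log x-x+1).
\]
The mean of the right side is $\|a\|+S(\nu^r)$. Also $N\log(M/N)\le\|a\|$.
Together with (\ref{struct}) and (\ref{riesz}) we obtain
\begin{equation}
S(\mu^r)\le2\|a\|+\TV(g)\le2\pi\|s\| .
\label{entropy}
\end{equation}

The inequalities (\ref{main}) now follow quickly. Apply (\ref{lower}) to $\mu^r$,
use (\ref{entropy}) and $E(\mu^r)\le E(\mu)$, and let $r\to1$. This is the lower
bound. For the upper bound, (i) gives $W_N[s]=Nc+\frac12E(\mu)$ and
\begin{equation}
\sum_jf(\theta_j)\le Nc-\sum_jU^\mu(\theta_j)
=Nc-\lim_{r\to1}\int\re L(re^{i\theta})\,d\mu(\theta).
\label{major}
\end{equation}
The measure $\nu-\mu$ is positive and has mass $\|a\|$. So by (\ref{R}),
(\ref{conj}) and (\ref{struct}), on every circle $|z|=r$,
\[
-\int\re R\,d\mu=\int\re R\,d(\nu-\mu)-\int\re R\,d\nu
\le\|a\|\log2+\tfrac12\TV(g).
\]
The contribution of $L_0$ is bounded by (\ref{dom}) with $\sigma=-\mu$. Fatou's
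lemma then gives
\begin{equation}
\log\Xi_N[s]\le\beta W_N[s]+\beta\bigl(\|a\|\log2+\tfrac12\TV(g)\bigr),
\label{upper}
\end{equation}
which implies the upper bound in (\ref{main}).

It remains to remove the smoothness assumption. Replace $s$ by $s^r$. This keeps
$a\ge0$ and does not increase $\|a\|$, $\|b\|$ or $\TV(g)$. The functions $f^r$
are uniformly bounded above and tend to $f$ almost everywhere, so
$\Xi_N[s^r]\to\Xi_N[s]$. From $\int f^rd\mu=\int f\,d\mu^r$ and
$E(\mu^r)\le E(\mu)$ we get $W_N[s^r]\le W_N[s]$. In the other direction,
$g^r\to g$ boundedly at every point, and $|1-re^{it}|\ge\sqrt r\,|1-e^{it}|$
gives
\begin{equation}
U^a\le(U^a)^r+\tfrac12\|a\|\log(1/r).
\label{push}
\end{equation}
Hence $\liminf\int f^rd\mu\ge\int f\,d\mu$ for each $\mu$, and
$W_N[s^r]\to W_N[s]$. This proves (\ref{main}) and (\ref{upper}) in general.

For the CUE the constants are explicit. The pair density is at most
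$(N/2\pi)^2$ and $\psi\ge0$, so the error in (\ref{lower}) is at most $S(\mu)$.
In (\ref{major}) one can use Szeg\H{o}'s inequality
$\log\la e^{\sum_jh(\theta_j)}\ra\le Nh_0+\sum_{k\ge1}k|h_k|^2$, valid for real
$h$ \cite[Chapter 6]{simon}. The result is
\begin{equation}
0\le2W_N[s]-\log\Xi_N[s]\le2\pi\|s\|\qquad(\beta=2).
\end{equation}
If $s$ has a smooth density and $N$ is large, the maximizer is $\mu_k=-s_k$, and
the error is at most $S(\mu)\le\frac2N\sum_{k\ge1}|s_k|^2$. In this way the
formula (\ref{gauss}) of \cite{g} is recovered.

I now come to the question raised in \cite{g} about the cut-off. Let $b=0$, and
let $r=e^{-\eta}$ be such that the density of $a^r$ is at most $N+\|a\|$. Then
the measure of mass $N$ with $\mu_k=-r^ka_k$ is positive, and it gives a lower
bound for $W_N$. An upper bound follows from (\ref{push}) by dropping the
positivity constraint. Together they read
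\[
0\le W_N[a]-\frac12\sum_{k\ge1}\frac{e^{-2k\eta}|a_k|^2}k\le\frac12N\eta\|a\| .
\]
The Theorem therefore gives
\begin{equation}
\log\Xi_N[a]=-\frac\beta2\iint\log\bigl|1-e^{i(\theta-\varphi)-2\eta}\bigr|\,
da(\theta)\,da(\varphi)+O\bigl((1+\beta+\beta N\eta)\|a\|\bigr).
\label{cutoff}
\end{equation}
The kernel here is the real part of the regularized propagator of \cite{g}.

Suppose that $a(I)\le A+N|I|/4\pi$ for all arcs $I$. Write the Poisson kernel as
a superposition of indicators of arcs. Its maximum is
$\coth(\eta/2)\le1+2/\eta$, so the density of $a^r$ is at most
$\min(A,\|a\|)(1+2/\eta)+N/2$. Thus $\eta=4A/N$ is admissible. In particular, let
$0\le a_j\le1$, and let the points $\vartheta_1,\ldots,\vartheta_n$ be at mutual
distances at least $4\pi/N$, so that $A=1$. Removing the cut-off from an
off-diagonal term changes it by $O(1/N+1/N^2d^2)$, where $d$ is the distance
between the two points. These changes sum to $O(1)$ for each point, and so
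\begin{equation}
\Bigl\la\prod_{j=1}^n|Z(\vartheta_j)|^{\beta a_j}\Bigr\ra
=N^{\frac\beta2\sum_ja_j^2}\prod_{j<l}
|e^{i\vartheta_j}-e^{i\vartheta_l}|^{-\beta a_ja_l}\;
e^{O((1+\beta)\sum_ja_j)} .
\label{FH}
\end{equation}
The Fisher--Hartwig product is thus correct up to a bounded factor per point, for
all $n$ up to $N/2$.

Without any condition on the spacing, and for every source with $a\ge0$, one has
\begin{equation}
\log\Xi_N[s]=\frac\beta2\sum_{k=1}^N\frac{|s_k|^2}k
+O\bigl((1+\beta)\|s\|+\beta\|s\|^2\log(2+\|s\|)\bigr).
\label{general}
\end{equation}
To bound $W_N$ from below, let $m=\min(N,\lfloor N/\|s\|\rfloor+1)$ and
$\mu_k=-(1-k/m)_+s_k$. The density is at least $N-(m-1)\|s\|\ge0$. The value of
the functional is $\frac12\sum_{k<m}(1-k^2/m^2)|s_k|^2/k$, and
$N/m\le1+\|s\|$. To bound $W_N$ from above, let $\tilde g$ be the average of $g$
over windows of length $2/N$. Since $\arg(1-e^{it})$ is linear away from its
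jump, (\ref{push}) with $r=e^{-1/N}$ gives
\[
f(\varphi)\le h(\varphi):=(U^a)^r(\varphi)+\frac{\|a\|}{2N}+\tilde g(\varphi)
+2\pi\int\Bigl(1-\frac N2|\theta-\varphi|\Bigr)_+d|b|(\theta),
\]
where $|\theta-\varphi|$ is the distance along the circle. Here
$|h_k-f_k|\le C\|s\|/N$ for $0\le k\le N$, and $|h_k|\le C\|s\|N/k^2$ for $k>N$.
Dropping the constraint,
\[
W_N[s]\le Nh_0+2\sum_{k\ge1}k|h_k|^2
\le\frac12\sum_{k\le N}\frac{|s_k|^2}k+C\bigl(\|s\|+\|s\|^2\bigr),
\]
which proves (\ref{general}). For finitely many atoms and $\beta=2$,
(\ref{general}) is the estimate of Fahs \cite{fahs} without a smooth background.
Here it holds for all $\beta$, with explicit dependence on the total charge.

The same bounds apply when the constraint in (\ref{W}) opens infinitely many
gaps. Let $K$ be a closed proper subset of the circle that is regular for the
Dirichlet problem, and let $\omega$ be its equilibrium probability measure. The
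Green function $G=U^\omega-\log\capa K$ is continuous, zero on $K$ and positive
elsewhere. Let $H$ be the sum, over the gaps of $K$, of the maximum of $G$ on the
gap. This is the circular analogue of the Parreau--Widom sum. If $H<\infty$, then
for all $N$ and $\beta$
\begin{equation}
-C(1+\beta)NH\le\log\mathrm{Prob}(\theta_1,\ldots,\theta_N\in K)
-\frac\beta2N^2\log\capa K\le\beta NH .
\label{hole}
\end{equation}
Indeed, $G$ is concave on each gap, so $\TV(G)=2H$. The probability is at most
$\la\exp(-\beta N\sum_jG(\theta_j))\ra$. For $g=-NG$ the maximizer is $N\omega$
and the maximum is $\frac12N^2\log\capa K$. An additive constant in $g$ shifts
both sides of (\ref{upper}) equally, so (\ref{upper}) gives the upper bound. For
the lower bound apply (\ref{lower}) to $f=-\lambda G$ and $\mu=N\omega^r$, for
which $S(\mu)\le NH$ by (\ref{riesz}). Then let $r\to1$ and $\lambda\to\infty$.
For a single gap finer asymptotics are known \cite{vv,gap}.

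Finally I show that the linear order of the error is optimal. Take one charge
$s=N\delta_0$. The Morris integral \cite{forrester} gives
\[
\log\Xi_N[N\delta_0]=\sum_{j=0}^{N-1}\bigl(\phi(j)-2\phi(j+N)+\phi(j+2N)\bigr),
\qquad\phi(x)=\log\Gamma(1+\beta x/2).
\]
Put $\ell(y)=y\log y-2(y+1)\log(y+1)+(y+2)\log(y+2)$. By Stirling's formula the
term with $j\ge1$ equals $\frac\beta2N\ell(j/N)+\frac12\ell'(j/N)+O_\beta(1/j)$,
and the term with $j=0$ equals $\frac\beta2N\ell(0)+O_\beta(\log N)$. Summing by
the trapezoidal rule, with $\ell(0)-\ell(1)=3\log\frac43$, we find
\begin{equation}
\log\Xi_N[N\delta_0]=\frac\beta2N^2\int_0^1\ell(y)\,dy
+\frac34(\beta-2)N\log\frac43+O_\beta(\log N).
\label{morris}
\end{equation}
By scaling, $W_N[N\delta_0]=N^2W_1[\delta_0]$. Comparing (\ref{morris}) with
(\ref{main}) identifies
$2W_1[\delta_0]=\int_0^1\ell=\frac92\log3-6\log2$. The second term of
(\ref{morris}) is therefore the leading part of the error, and for $\beta\ne2$ it
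has the order of $\|s\|=N$.

For $\beta=2$ put unit charges at the $N$-th roots of unity, so that
$f(\varphi)=\log|1-e^{iN\varphi}|$. By a theorem of Rains \cite{rains} the $N$-th
powers of the CUE eigenvalues are independent and uniform, which gives
$\Xi_N[s]=2^N$. By concavity it suffices in (\ref{W}) to consider measures
invariant under rotation by $2\pi/N$, and the substitution
$\varphi\mapsto N\varphi$ gives $W_N[s]=NW_1[\delta_0]$. The error is exactly
$\frac N2\log(2^{14}/3^9)$, again of the order of $\|s\|$. This completes the
proof of the Theorem.

To summarize, the Gaussian theory of $\log Z$ remains valid at finite $N$, for
all circular ensembles, once the density is required to be non-negative. The
remaining error is linear in the source. When the charges are sparse on the scale
of the mean spacing, the constraint reduces to an ultraviolet cut-off of order
$N$, as in (\ref{cutoff}). When they are not, it opens gaps in the spectrum, and
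(\ref{main}) still holds.

Two problems are left open. The first is to include negative point charges, for
which (\ref{W}) has to be modified. The second is to identify the term of linear
order. For large charges Dyson's approximation \cite{dyson} suggests
$(\beta/2-1)S(\mu)$, in agreement with the factor $\beta-2$ in (\ref{morris}).
The last example shows that for charges of order one a further microscopic
contribution is present, even in the CUE.

\end{document}
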